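\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\hF}{\widehat{\mathrm{F}}}
\newcommand{\hL}{\widehat{\mathrm{L}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Poin}{\mathscr{P}^\uparrow_+}
\newcommand{\ol}{\overline}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{\textsc{Bigons, holonomies and a short route to the net of causal loops}}
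\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciolli, Ruzzi and Vasselli associated with a spacetime a causal and covariant net of
non-Abelian $\rC^*$-algebras, the \emph{net of causal loops}, and showed that over the
Minkowski spacetime a non-flat connection yields a Poincar\'e covariant representation of
positive energy. We give a short proof of these results. It rests on the fact that the
holonomy of a causal and covariant connection can be prescribed at will on suitable loops of
length two. The argument proves more: every causal and covariant net on a separable Hilbert
space, over the double cones or over the intervals of $S^1$, is an image of the net of causal
loops. We also correct an auxiliary functorial statement of the original paper, on which our
proof does not depend.
\end{abstract}

\tableofcontents

\section{Introduction}
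\label{I}

In algebraic quantum field theory a model is described by assigning $\rC^*$-algebras to the
regions of a spacetime, compatibly with inclusions, causality and symmetries \cite{Haa}. The
regions form a poset, and a poset has a geometry of its own, with paths, connections and
holonomies \cite{RR}. Groups of loops were used in \cite{RV} to produce nets over arbitrary
posets. Ciolli, Ruzzi and Vasselli \cite{CRV} then built from loops a net intended as a model
independent framework for gauge theories, the net of causal loops.

Their main result has two parts.\footnote{We quote \cite{CRV} with the numbering of the arXiv
version.} \emph{First}, over any causal poset $K$ this net is causal and covariant, and it
embeds covariantly in an algebra $\cF(K)$ generated by all paths. Its fibres are non-Abelian
for the Minkowski spacetime, for the circle and for any globally hyperbolic spacetime
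\cite[Corollary 3.6, Theorem 3.7]{CRV}. \emph{Secondly}, over the Minkowski spacetime scalar
quantum fields give causal and continuously covariant connections. For the free field one
obtains a non-flat connection and a non-trivial representation of the net obeying the spectrum
condition \cite[Theorems 4.14, 4.15]{CRV}.

In \cite{CRV} the first part is reached through functors on a category of causal posets. The
second uses invariant cochains of test functions, their even and odd parts, a twisted
coboundary, an integral over the corona of a simplex and a study of the zeroes of Fourier
transforms. We know of no other proof. The sequel \cite{CRV2} treats a variant of the net,
based on smeared simplices, and represents it by means of the electromagnetic field.
\smallskip

Here the non-commutativity of the fibres and the existence of representations both come from
one observation, made in Section \ref{A}. Two 1-simplices $b,c$ with the same faces form a
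loop. If the symmetry group moves $b$ freely, and never onto its opposite, onto $c$ or onto
the opposite of $c$, we may assign to $b$ \emph{any} unitary localized in its support,
transport this value along the orbits of $b$ and of its opposite, and put $1$ elsewhere. The
result is a causal and covariant connection, and the holonomy of the loop is the chosen
unitary. So non-triviality requires no computation.

Section \ref{B} proves the first part (Theorem \ref{B:3}), the embedding being obtained from a
permutation action. Section \ref{C} proves the second (Theorems \ref{C:2} and \ref{C:3}).
There we obtain non-triviality for all the fields considered in \cite{CRV}, c-number fields
excepted, and for M\"obius covariant nets on $S^1$, where it was left as an expectation
\cite[Remark 4.16]{CRV}. One auxiliary claim of \cite{CRV}, that morphisms of posets induce
\emph{injective} maps between the groups of causal loops, is false in general. It is not
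needed for the results above, and we discuss it in Section \ref{Bc}.

Several ideas are borrowed. Defining a covariant object orbit by orbit is the method of
\cite[Propositions 4.10, 4.13]{CRV}, where it is applied to test functions; we apply it to the
connection itself. A definition of the net without functors appears in \cite[\S4.2]{CRV2}. The
embedding combines the path-frames of \cite{BR} and \cite[\S4.3]{CRV} with the well known
permutation proof that isomorphic subgroups become conjugate in a larger group
\cite{HNN,Hal}. Apart from basic facts on group $\rC^*$-algebras and Wightman fields, the only
external input is the existence of the free scalar field.

\section{Causal posets, loops and connections}
\label{A}

We recall the definitions of \cite{CRV}, and then show how to prescribe holonomies.

\subsection{Causal posets and nets}
\label{Aa}

A \textbf{causal poset} is a pathwise connected poset $K$ with a symmetric and irreflexive
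relation $\perp$ such that $a\leq o$ and $o\perp o'$ imply $a\perp o'$. In particular,
\begin{equation}
\label{A:1}
 o\perp o' \ \ \Rightarrow\ \ o \text{ and } o' \text{ have no common lower bound} \ .
\end{equation}
A \emph{symmetry group} $S$ is a group of automorphisms of $(K,\leq,\perp)$. The examples of
interest, ordered by inclusion, are the following \cite[\S2.1.1]{CRV}.
\begin{enumerate}
\item The open double cones of the Minkowski spacetime, with spacelike separation and the
Poincar\'e group $\Poin$.
\item The non-empty, non-dense open intervals of $S^1$, with disjointness and the M\"obius
group or the diffeomorphism group.
\item The diamonds of a globally hyperbolic spacetime, with causal disjointness and a group of
isometries or of conformal diffeomorphisms.
\end{enumerate}
Each of them is a base of non-empty open sets for a manifold, so it has no minimal element.

Let $S$ act by automorphisms $\beta_s$ on a group, or on a unital $\rC^*$-algebra, $G$. A
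\emph{causal and covariant net} in $G$ is a family $G_o$, $o\in K$, of subgroups, or of unital
$\rC^*$-subalgebras, such that $G_a\subseteq G_o$ for $a\leq o$, the fibres $G_o$ and $G_{o'}$
commute elementwise for $o\perp o'$, and $\beta_s(G_o)=G_{s(o)}$.

\subsection{Groups of loops}
\label{Ab}

A \emph{1-simplex} is a triple $b=(|b|;\partial_0b,\partial_1b)$ of elements of $K$, whose
\emph{faces} $\partial_0b,\partial_1b$ are $\leq$ its \emph{support} $|b|$. It goes from
$\partial_1b$ to $\partial_0b$, and exchanging the faces gives the \emph{opposite} $\ol b$.
Let $\rT_1(K)$ be the set of 1-simplices with $\partial_0b,\partial_1b<|b|$, and let
\[
 \rF:=\langle\, \rT_1(K) \ | \ \ol b=b^{-1} \,\rangle \ .
\]
This is a free product of copies of $\mathbb Z$ and, for the simplices with equal faces, of
$\mathbb Z_2$. Hence a non-empty \emph{reduced} word, one with no subword $\ol b\,b$, is
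different from $1$. We write $\ol w$ for $w^{-1}$.

A word $b_n\cdots b_1$ is \emph{supported in $o$} if $|b_k|\leq o$ for all $k$. It is a
\emph{path} from $\partial_1b_1$ to $\partial_0b_n$ if $\partial_1b_{k+1}=\partial_0b_k$ for
$k<n$, and a \emph{loop over $a$} if it is a path from $a$ to $a$. The empty word counts as a
loop over every $a$. All these properties survive the reduction of a word. The loops over $a$
form a subgroup $\rL_a$ of $\rF$, and the \textbf{group of loops} $\rL$ is generated by all
the $\rL_a$.

Let $\cC$ be the set of commutators $[p,q]$ of loops $p,q$ supported, respectively, in some
$o,o'$ with $o\perp o'$. We denote by $\hL$ the quotient of $\rL$ by the normal closure of
$\cC$ in $\rL$, and by $\hF$ the quotient of $\rF$ by the normal closure of $\cC$ in $\rF$.
The inclusion $\rL\subseteq\rF$ induces a morphism
\[
 \imath:\hL\to\hF \ .
\]
A symmetry $s$ acts on words letter by letter. It maps the loops supported in $o$ onto those
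supported in $s(o)$, so it preserves $\rL$ and $\cC$. Thus $S$ acts on $\hL$ and on $\hF$, and
$\imath$ is equivariant.

\subsection{Connections with prescribed holonomies}
\label{Ac}

A \textbf{connection} with values in a group $G$ is a map $u:\rT_1(K)\to G$ with
$u(\ol b)=u(b)^{-1}$, that is, a morphism $u:\rF\to G$. Its value on a loop is the
\emph{holonomy} of the loop. It is \emph{causal} if it is trivial on $\cC$, so that it factors
through $\hF$. It is \emph{covariant} if $u(s(b))=\beta_s(u(b))$ for all $s$ and $b$.

\begin{definition}
\label{A:2}
A \textbf{bigon} is a pair $b,c\in\rT_1(K)$ with $\partial_0b=\partial_0c$,
$\partial_1b=\partial_1c$ and $|c|<|b|$. A family of bigons $(b_i,c_i)$, $i\in I$, is
\textbf{$S$-free} if the simplices $s(b_i)$ and $s(\ol b_i)$, for $(s,i)\in S\times I$, are
pairwise distinct and none of them is one of the $c_j$.
\end{definition}

A bigon gives a loop $\ol c\,b$ supported in $|b|$, and these loops detect curvature. Extend a
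connection by $1$ to the 1-simplices outside $\rT_1(K)$. It is \emph{flat} if it satisfies the
1-cocycle identity: $u(d')u(d)=u(d'')$ for all 1-simplices $d:a\to a'$, $d':a'\to a''$,
$d'':a\to a''$ whose supports have a common upper bound. Taking $d=c$, $d'=(a';a',a')$ and
$d''=b$, we see that
\begin{equation}
\label{A:3}
 u \text{ flat} \ \ \Rightarrow \ \ u(\ol c\,b)=1 \text{ for every bigon } (b,c) \ .
\end{equation}

\begin{lemma}
\label{A:4}
Let $G_o$, $o\in K$, be a causal and covariant net in a group $G$.
\begin{itemize}
\item[(i)] Call a connection \emph{localized} if $u(b)\in G_{|b|}$ for all $b$. Then $u(w)$
and $u(w')$ commute for any words $w,w'$ supported in causally disjoint elements. In
particular, a localized connection is causal.
\item[(ii)] Given an $S$-free family of bigons $(b_i,c_i)$ and any elements
$g_i\in G_{|b_i|}$, there is a localized and covariant connection with $u(\ol c_i\,b_i)=g_i$
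for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ If $w$ is supported in $o$, then $u(w)\in G_o$.

$(ii)$ Set
\[
 u(s(b_i)):=\beta_s(g_i) \ , \qquad u(s(\ol b_i)):=\beta_s(g_i)^{-1} \ ,
 \qquad s\in S \ , \ i\in I \ ,
\]
and $u:=1$ on the remaining simplices. By freeness no simplex receives two values, and
$u(c_i)=1$. The formulas show that $u$ is a covariant connection. It is localized because
$\beta_s(G_{|b_i|})=G_{|s(b_i)|}$.
\end{proof}

\section{The net of causal loops}
\label{B}

In this section $K$ is any causal poset with a symmetry group $S$. We first show that $\imath$
is injective, a fact used only for assertion $(ii)$ of Theorem \ref{B:3}. Afterwards we pass to
$\rC^*$-algebras.

\subsection{From loops to paths}
\label{Ba}

\begin{lemma}
\label{B:1}
The morphism $\imath:\hL\to\hF$ is injective.
\end{lemma}
\begin{proof}
We begin by showing that each $\rL_a$ embeds in $\hL$. No cancellation occurs between non-empty
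reduced loops over different points, so $\rL$ is the free product of the groups $\rL_a$. Let
$r_a:\rL\to\rL_a$ be the identity on $\rL_a$ and trivial on the other factors. By \eqref{A:1},
non-empty loops $p,q$ supported in causally disjoint elements have different base points. So
$r_a$ kills one of them, hence $[p,q]$. Therefore $r_a$ factors through $\hL$, giving a left
inverse of $\rL_a\to\hL$.

Take an infinite set $Y$ with $|Y|\geq|\hL|$, and let $\tau$ be the action of $\rL$ on
$X:=\hL\times Y$ by left multiplication on the first factor. The kernel of $\tau$ is that of
$\rL\to\hL$. By the previous paragraph each $\rL_a$ acts freely, and it has
$[\hL:\rL_a]\cdot|Y|=|Y|$ orbits.

Choose a pole in each class of elements of $K$ joined by paths, and for each $a$ a path $t_a$
from its pole $e$ to $a$. As $p\mapsto\ol t_a\,p\,t_a$ is an isomorphism $\rL_a\to\rL_e$, both
$p\mapsto\tau(\ol t_a\,p\,t_a)$ and $p\mapsto\tau(p)$ are free actions of $\rL_a$ with $|Y|$
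orbits. Matching representatives of their orbits, we get a permutation $h_a$ of $X$ such that
\[
 h_a\,\tau(\ol t_a\,p\,t_a)\,h_a^{-1}=\tau(p) \ , \qquad p\in\rL_a \ .
\]
Define a connection with values in the permutations of $X$ by
\[
 u(b):=h_{\partial_0b}\ \tau\big(\ol t_{\partial_0b}\,b\,t_{\partial_1b}\big)\
 h_{\partial_1b}^{-1} \ , \qquad b\in\rT_1(K) \ .
\]
Along a loop $p$ over $a$ the product telescopes to
$u(p)=h_a\tau(\ol t_a\,p\,t_a)h_a^{-1}=\tau(p)$. So $u$ extends $\tau$ to $\rF$, and in
particular it is trivial on $\cC$. If $w\in\rL$ is trivial in $\hF$, then $\tau(w)=u(w)=1$, and
$w$ is trivial in $\hL$.
\end{proof}

\begin{remark}
\label{B:2}
This is equivalent to \cite[Lemma 3.3]{CRV}. The argument given there aims to show that, when a
product of conjugates $w[p,q]\ol w$ lies in $\rL$, so do the conjugating words. This cannot be
inferred, since $w[p,q]\ol w\cdot w[q,p]\ol w=1$ for every $w\in\rF$. The proof above avoids
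the analysis of such cancellations.
\end{remark}

\subsection{The net and its fibres}
\label{Bb}

Let $\cA(K):=\rC^*\hL$ and $\cF(K):=\rC^*\hF$ be the full $\rC^*$-algebras of these discrete
groups, and let $\alpha$ and $\varphi$ be the induced actions of $S$. We recall that a
monomorphism $H\to G$ of discrete groups induces a monomorphism $\rC^*H\to\rC^*G$, because any
unitary representation of $H$ is contained in the restriction of the representation it induces
on $G$ (see \cite[Proposition 2.5.8]{BO}).

Let $\hL_o\subseteq\hL$ be the subgroup generated by the loops supported in $o$. The
\textbf{net of causal loops} is
\[
 \cA_o:=\rC^*\hL_o\subseteq\cA(K) \ , \qquad o\in K \ .
\]
In \cite{CRV} the fibre over $o$ is the image in $\cA(K)$ of the algebra of the poset
$\{a\in K \,|\, a\leq o\}$. The loops of that poset are exactly the loops supported in $o$, so
the two definitions agree.

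\begin{theorem}
\label{B:3}
Let $K$ be a causal poset with a symmetry group $S$.
\begin{itemize}
\item[(i)] The net of causal loops is a causal and covariant net in $\cA(K)$.
\item[(ii)] $\imath$ induces a covariant monomorphism
$(\cA(K),S,\alpha)\to(\cF(K),S,\varphi)$.
\item[(iii)] If $K$ has no minimal element, then every fibre $\cA_o$ is non-Abelian. This
applies to the double cones, to the intervals of $S^1$ and to the diamonds of any globally
hyperbolic spacetime.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ It suffices to look at generators. A loop supported in $a\leq o$ is supported in $o$.
Loops supported in causally disjoint elements commute in $\hL$ by definition. A symmetry $s$
maps the loops supported in $o$ onto those supported in $s(o)$.

$(ii)$ The morphism $\imath$ is equivariant, and it is injective by Lemma \ref{B:1}.

$(iii)$ Choose $a<a'<x_0<x_1<x_2\leq o$ and put $b_k:=(x_k;a',a)$. The bigons $(b_1,b_0)$ and
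$(b_2,b_0)$ form a free family for the trivial symmetry group. Let $G$ be the free group on
$g_1,g_2$, and set $G_x:=G$ if $x\geq a$ and $G_x:=\{1\}$ otherwise. This net is causal by
\eqref{A:1}. Lemma \ref{A:4} gives a causal connection, hence a morphism $\hL\to G$, which
sends the elements $\ol b_0b_1$ and $\ol b_0b_2$ of $\hL_o$ to $g_1$ and $g_2$. So these
elements do not commute, and $\rC^*\hL_o$ is non-Abelian.
\end{proof}

\subsection{A comment on functoriality}
\label{Bc}

Nothing in this subsection is used elsewhere. Let $\psi:K_0\to K$ be an injective order
preserving map which preserves and reflects $\perp$. Like a symmetry, it acts letter by letter.
So $\hL$, $\hF$ and their $\rC^*$-algebras are functors of $K$, and $\imath$ and the quotient
maps are natural. The functor $\hL$ has the commutation property required of a causal functor
in \cite{CRV}, because $\psi(K_0)\leq o$ forces the image of $\hL(K_0)$ to lie in $\hL_o$. This
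gives \cite[Theorem 3.4, Corollary 3.5]{CRV}, except for the claim that the maps induced by
$\psi$ are injective.

That claim fails. Let $K$ consist of a top element and of two copies, $i=1,2$, of the poset
with relations $a_i,a_i'<x_i,y_i<o_i$. Two elements are causally disjoint when they lie in
different copies. Let $K_0:=K\setminus\{o_1,o_2\}$, $b_i:=(x_i;a_i',a_i)$ and
$c_i:=(y_i;a_i',a_i)$. The loops $\ol c_ib_i$ are supported in $o_i$, so they commute in
$\hL(K)$. Consider the connection on $K_0$ sending $b_i^{\pm1}$ to $g_i^{\pm1}$, with $g_1,g_2$
free generators, and all other simplices to $1$. A loop supported in $x_i$ contains $b_i$ and
$\ol b_i$ equally often. Hence every loop supported in an element of $K_0$ other than the top
has trivial holonomy, and the connection is causal. It follows that the two loops do not
commute in $\hF(K_0)$, nor in $\hL(K_0)$.

Injective arrows are recovered by passing to a quotient. Let $\mathrm G(K)$ be $\rF(K)$ modulo
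the relations $[b,c]=1$ for $|b|\perp|c|$, a graph product in the sense of \cite{Gre}. The map
$\mathrm G(K_0)\to\mathrm G(K)$ has the usual left inverse, sending $\psi(b)$ to $b$ and the
other generators to $1$. So the images of $\rL(K)$ in $\mathrm G(K)$ form a causal functor with
injective arrows. All localized connections factor through $\mathrm G(K)$.

\section{Representations of the net of causal loops}
\label{C}

From now on $(K,S)$ is either the set of double cones with $\Poin$, or the set of intervals
with the M\"obius group. Let $\Gamma$ be a unitary representation of $S$ on a Hilbert space
$\cH$, and let $\beta_s:=\Ad_{\Gamma_s}$. A causal and covariant connection with values in
$\cU(\cH)$ gives a unitary representation of $\hL$, hence a representation $\pi$ of $\cA(K)$
such that $\pi\circ\alpha_s=\Ad_{\Gamma_s}\circ\pi$. Its restrictions to the fibres form a
\emph{covariant representation} of the net. The connection and the representation are called
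\emph{continuously covariant} when $\Gamma$ is strongly continuous.

\subsection{Free families of bigons}
\label{Ca}

All the geometry we need is in the next lemma.

\begin{lemma}
\label{C:1}
There is an $S$-free family of bigons $(b_i,c_i)$ such that the supports $|b_i|$ meet every
$S$-orbit of $K$, and each of them occurs for a continuum of indices $i$.
\end{lemma}
\begin{proof}
\emph{The Minkowski spacetime.} Let
$D(\mathbf y,r):=\{(x_0,\mathbf x) \,:\, |x_0|+|\mathbf x-\mathbf y|<r\}$, and let
$\mathbf e_1,\mathbf e_2$ be orthonormal in $\mathbb R^3$. For $\lambda>0$ and $2<t<3$ consider
the bigon
\[
 b_{\lambda,t}:=\lambda\cdot\big(D(\mathbf 0,5);D(\mathbf e_1,t),D(\mathbf e_2,1)\big) \ ,
 \qquad
 c_{\lambda,t}:=\lambda\cdot\big(D(\mathbf 0,4);D(\mathbf e_1,t),D(\mathbf e_2,1)\big) \ ,
\]
where $\lambda$ acts by dilation. The supports $D(\mathbf 0,5\lambda)$ meet every orbit. The
radius of a double cone, half the proper time between its tips, is Poincar\'e invariant. The
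triples of radii of $b_{\lambda,t}$, $\ol b_{\lambda,t}$ and $c_{\lambda,t}$ are
\[
 \lambda\,(5,t,1) \ , \qquad \lambda\,(5,1,t) \ , \qquad \lambda\,(4,t,1) \ .
\]
These are all distinct as $(\lambda,t)$ varies, $\lambda$ being the smallest entry, so the
simplices lie in distinct orbits. It remains to see that $b_{\lambda,t}$ has trivial
stabilizer. An element of $\Poin$ preserving $D(\mathbf 0,5\lambda)$ fixes its tips, so it is a
rotation in $SO(3)$. If it preserves the faces too, it fixes their centres $\lambda\mathbf e_1$
and $\lambda\mathbf e_2$, so it is the identity.

\emph{The circle.} Write $S^1=\mathbb R\cup\{\infty\}$. The group $S=PSL(2,\mathbb R)$ is
transitive on $K$. For $t>3$ put
\[
 b_t:=\big((0,\infty);(2,t),(2,3)\big) \ , \qquad c_t:=\big((1,\infty);(2,t),(2,3)\big) \ .
\]
Suppose that $s(b_t)$ is $b_{t'}$, $c_{t'}$ or the opposite of one of them. Since $s$ preserves
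the orientation, it fixes $\infty$ and $2$, while $s(0)\in\{0,1\}$ and $s(3)\in\{3,t'\}$. If
$s(0)=1$, then $s(x)=1+x/2$ and $s(3)<3$, a contradiction. So $s$ fixes three points and is the
identity. As $t\neq3$, the only remaining case is $b_t=b_{t'}$, with $t=t'$.
\end{proof}

\subsection{From nets to connections}
\label{Cb}

\begin{theorem}
\label{C:2}
Let $\Gamma$ be a unitary representation of $S$ on a separable Hilbert space $\cH\neq0$, and
let $\cR_o$, $o\in K$, be any causal and covariant net of unital $\rC^*$-subalgebras of
$\cB(\cH)$. Then there is a non-flat, causal and covariant connection whose representation
$\pi$ satisfies
\[
 \pi(\cA_o)=\cR_o \ , \qquad o\in K \ .
\]
\end{theorem}
\begin{proof}
Take the family of Lemma \ref{C:1}. Since $\cB(\cH)$ has the cardinality of the continuum, we
can choose unitaries $g_i\in\cR_{|b_i|}$ so that, for each support $o$ of the family, the $g_i$
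with $|b_i|=o$ exhaust the unitary group $\cU(\cR_o)$. Apply Lemma \ref{A:4} to the net of
groups $\cU(\cR_o)$. The resulting connection is localized, so $\pi(\cA_o)\subseteq\cR_o$. If
$o$ is a support of the family, then $\pi(\cA_o)$ contains every unitary of $\cR_o$, and these
span $\cR_o$. By covariance the equality holds for all $o$. Finally, some $g_i$ differs from
$1$, so the connection is not flat by \eqref{A:3}.
\end{proof}

\subsection{Representations of positive energy}
\label{Cc}

Let $(\Phi,\Gamma,\cH)$ be a Hermitian scalar Wightman field on the Minkowski spacetime
\cite{SW}. In particular $\cH$ is separable, $\Gamma$ is strongly continuous and obeys the
spectrum condition, and the vacuum $\Omega$ is cyclic. As in \cite{CRV} we assume that, for
real test functions,
\begin{itemize}
\item[\textbf{P1.}] $\Phi(f)$ is essentially self-adjoint on the invariant domain of the field
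(we keep the same symbol for its closure);
\item[\textbf{P2.}] $e^{i\Phi(f)}$ and $e^{i\Phi(g)}$ commute if the supports of $f$ and $g$
are spacelike separated.
\end{itemize}
The free field of mass $m>0$ is a Wightman field on an infinite dimensional Fock space. It
satisfies \textbf{P1} and the Weyl relations, which together with locality give \textbf{P2}
\cite[Theorems X.41, X.42]{RS}.

\begin{theorem}
\label{C:3}
Let $K$ be the set of double cones. Any field as above with $\dim\cH>1$, for instance the free
field, yields
\begin{itemize}
\item[(i)] a non-flat, causal and continuously $\Poin$-covariant connection of $K$;
\item[(ii)] a continuously $\Poin$-covariant representation $(\pi,\Gamma)$ of the net of causal
loops, obeying the spectrum condition and such that $\pi(\cA_o)\neq\mathbb C1$ for every $o$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\cR_o$ be the $\rC^*$-algebra generated by the $e^{i\Phi(f)}$ with $f\in C_c^\infty(o)$
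real. This net is causal by \textbf{P2}, and covariant by \textbf{P1} and the covariance of
$\Phi$. In view of Theorem \ref{C:2}, we only have to exclude that $\cR_o=\mathbb C1$. In that
case $\Phi(f)$ is a scalar for $f$ supported in any translate of $o$. Such functions span a
dense subspace of the Schwartz space, so $\Phi(f)\Omega\in\mathbb C\Omega$ for all $f$. Then
$\cH=\mathbb C\Omega$ by cyclicity, a contradiction.
\end{proof}

\begin{remark}
\label{C:4}
We add two complements.\smallskip

\noindent 1. For bare existence one bigon is enough. Apply Lemma \ref{A:4} to a single pair
$(b_{\lambda,t},c_{\lambda,t})$ and to a non-scalar Weyl operator of the free field localized
in $|b_{\lambda,t}|$. This proves \cite[Theorem 4.15]{CRV} with an explicit
connection.\smallskip

\noindent 2. The particular connections of \cite[Theorem 4.14]{CRV} fall under Lemma
\ref{A:4}$(i)$. One starts there from real test functions $f_b$, supported in the closure of
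$|b|$ and such that $f_{s(b)}=f_b\circ s^{-1}$, and sets
\[
 u(b):=e^{i\Phi(k_b)} \ , \qquad
 k_b:=\tfrac14\,(f_b-f_{\ol b})\int_{|b|\setminus(\partial_0b\cup\partial_1b)}
 |f_b+f_{\ol b}|\ \mathrm d^4x \ .
\]
Here $k_{\ol b}=-k_b$, $k_{s(b)}=k_b\circ s^{-1}$, and $k_b=0$ outside $\rT_1(K)$. So $u$ is a
covariant connection. Contracting $k_b$ towards the centre of $|b|$, we approximate it in the
Schwartz topology by functions in $C_c^\infty(|b|)$. The field operators converge strongly on
their common core, hence their exponentials converge strongly
\cite[Theorems VIII.21, VIII.25]{RS}. Thus $u$ is localized in the net $\cU(\cR_o'')$, and it
is causal.
\end{remark}

\section{Concluding remarks}

The proofs above use no invariant test function and no invariant measure, the two ingredients
whose absence complicates the case of the circle in \cite{CRV}. Accordingly, Theorem \ref{C:2}
applied to any non-trivial M\"obius covariant net of positive energy on a separable Hilbert
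space, such as the net of the $U(1)$-current \cite{BMT}, gives the analogue of Theorem
\ref{C:3} on $S^1$.

Theorem \ref{C:2} also gives a precise form to the universality of the net of causal loops
pointed out in \cite{CRV}: its covariant representations reproduce all Haag-Kastler nets on
separable Hilbert spaces. It follows that the existence of a non-flat, causal and covariant
connection does not by itself signal a gauge theory. Our connections vary arbitrarily from one
orbit of simplices to another, and some regularity across orbits seems a natural further
requirement if gauge theories are to be singled out.

\begin{thebibliography}{99}

\bibitem{BO}
N. P. Brown, N. Ozawa. {\em $\rC^*$-algebras and finite-dimensional approximations.}
Graduate Studies in Mathematics 88, American Mathematical Society, 2008.

\bibitem{BR}
R. Brunetti, G. Ruzzi: Quantum charges and spacetime topology: The emergence of new
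superselection sectors. Commun. Math. Phys. {\bf 287} (2009), 523--563.

\bibitem{BMT}
D. Buchholz, G. Mack, I. Todorov: The current algebra on the circle as a germ of local field
theories. Nucl. Phys. B Proc. Suppl. {\bf 5B} (1988), 20--56.

\bibitem{CRV}
F. Ciolli, G. Ruzzi, E. Vasselli: Causal posets, loops and the construction of nets of local
algebras for QFT. Adv. Theor. Math. Phys. {\bf 16} (2012), 645--691.
\texttt{arXiv:1109.4824}.

\bibitem{CRV2}
F. Ciolli, G. Ruzzi, E. Vasselli: QED representation for the net of causal loops.
Rev. Math. Phys. {\bf 27} (2015), 1550012. \texttt{arXiv:1305.7059}.

\bibitem{Gre}
E. R. Green. {\em Graph products of groups.} PhD thesis, University of Leeds, 1990.

\bibitem{Haa}
R. Haag. {\em Local Quantum Physics.} 2nd edition, Springer, 1996.

\bibitem{Hal}
P. Hall: Some constructions for locally finite groups.
J. London Math. Soc. {\bf 34} (1959), 305--319.

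\bibitem{HNN}
G. Higman, B. H. Neumann, H. Neumann: Embedding theorems for groups.
J. London Math. Soc. {\bf 24} (1949), 247--254.

\bibitem{RS}
M. Reed, B. Simon. {\em Methods of modern mathematical physics}, Vols. I and II.
Academic Press, 1972 and 1975.

\bibitem{RR}
J. E. Roberts, G. Ruzzi: A cohomological description of connections and curvature over posets.
Theory Appl. Categ. {\bf 16} (2006), 855--895.

\bibitem{RV}
G. Ruzzi, E. Vasselli: A new light on nets of $\rC^*$-algebras and their representations.
Commun. Math. Phys. {\bf 312} (2012), 655--694. \texttt{arXiv:1005.3178}.

\bibitem{SW}
R. F. Streater, A. S. Wightman. {\em PCT, spin and statistics, and all that.}
Princeton University Press, 2000.

\end{thebibliography}
\end{document}
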